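\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonious and exact colorings of hypergraphs\\ with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a $k$-uniform hypergraph is harmonious if every edge receives $k$ different colors and no two edges receive the same set of colors. It is exact if, in addition, every $k$-set of colors occurs on an edge. A hypergraph with $m$ edges needs at least $(k!m)^{1/k}$ colors. Bosek, Czerwi\'nski, Grytczuk and Rz\k{a}\.zewski conjectured in 2016 that $(k!m)^{1/k}+c$ colors suffice, where $c$ depends only on $k$ and the maximum degree. For graphs the question goes back to Edwards, who obtained the bound $(1+o(1))\sqrt{2m}$ in 1997. This paper proves the conjecture for every $k\geq 2$. It also shows that, for fixed $k,d$ and large $n$, a $d$-regular linear $k$-uniform hypergraph with $\binom nk$ edges has an exact coloring if and only if $d$ divides $\binom{n-1}{k-1}$. This is a case of a theorem that also contains Wilson's theorem on graph decompositions. The proofs regard the color of a vertex as a point nested into the block formed by the colors of its neighbors.
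\end{abstract}

\noindent{\bf Keywords}: harmonious coloring; exact coloring; detachment; nesting; $A$-perfect matching; absorption

\section{Introduction}

Let $H$ be a {\em $k$-graph}, that is, a set of $k$-subsets, called {\em edges}, of a finite set of {\em vertices}. A coloring of the vertices of $H$ is {\em harmonious} if the vertices of each edge have different colors and different edges have different sets of colors. The least number of colors in such a coloring is the {\em harmonious chromatic number} $h(H)$. Write $Q_k(m)$ for the least $n$ with $\binom nk\geq m$. If $H$ has $m$ edges, then counting color sets gives
$$h(H)\geq Q_k(m)\geq (k!m)^{1/k}.$$

For graphs the parameter originates in \cite{FHP,HK,MP}. Edwards used the Pippenger--Spencer theorem to show that the counting bound is asymptotically correct when the degrees are bounded.

\begin{Theorem}{\rm\cite{Ed97}}
For fixed $\Delta$, every graph $H$ with $m$ edges and maximum degree at most $\Delta$ satisfies $h(H)\leq(1+o(1))\sqrt{2m}$ as $m\to\infty$.
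\end{Theorem}

For $k$-graphs of maximum degree $\Delta$, Bosek, Czerwi\'nski, Grytczuk and Rz\k{a}\.zewski \cite{BCGR} proved that $h(H)\leq\frac{k}{k-1}(\Delta(k-1)k!m)^{1/k}+O_{k,\Delta}(1)$, and they made the following conjecture. Czerwi\'nski \cite{Cz24} restates it and traces the question for graphs to \cite{Ed97}.

\begin{Conjecture}\label{conj}{\rm\cite{BCGR}}
For all $k,\Delta\geq2$ there is a constant $c=c(k,\Delta)$ such that every $k$-graph $H$ with $m$ edges and maximum degree $\Delta$ satisfies $h(H)\leq(k!m)^{1/k}+c$.
\end{Conjecture}

The weaker bound $(1+o(1))(k!m)^{1/k}$ was obtained by D\k{e}bski, Lonc and Rz\k{a}\.zewski \cite{DLR} for fragmentable classes, whose members fall into bounded pieces after the removal of a small proportion of the vertices. Czerwi\'nski \cite{Cz26} recently obtained it for the duals of $k$-regular graphs. To our knowledge, Conjecture \ref{conj} was open for every $k\geq2$, and its asymptotic form was open for every $k\geq3$. The next theorem is proved in Section \ref{sec:main}.

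\begin{Theorem}\label{thm:main}
For all $k\geq2$ and $\Delta\geq1$ there is a constant $C$ such that the following holds for sufficiently large $n$. Every $k$-graph with maximum degree at most $\Delta$ and at most $\binom nk-Cn^{k-1}$ edges has a harmonious coloring with $n$ colors.
\end{Theorem}

Since $\binom nk\geq(n-k)^k/k!$, the theorem applies with $n=\lceil(k!m)^{1/k}+k+k!C\rceil$ once $m$ is large. For the remaining values of $m$ we use $h(H)\leq km$. Hence we have the following result.

\begin{Corollary}
Conjecture \ref{conj} is true.
\end{Corollary}

A harmonious coloring with $n$ colors of a $k$-graph with $\binom nk$ edges is called {\em exact}. A graph with an exact coloring is also known as a {\em detachment} of $K_n$. Edwards \cite{Ed05} characterized the large detachments in certain classes, such as planar triangle-free graphs of bounded degree. A $k$-graph is {\em linear} if any two edges share at most one vertex, so every graph is linear. Section \ref{sec:exact} establishes the following theorem, which makes no assumption on separators or short cycles.

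\begin{Theorem}\label{thm:exact}
For all $k\geq2$ and $\Delta\geq1$ there is a constant $C$ such that the following holds for sufficiently large $n$. Let $H$ be a linear $k$-graph with $\binom nk$ edges and maximum degree at most $\Delta$, and let $g$ be the greatest common divisor of its degrees. Suppose that the degrees taken by at least $Cn$ vertices also have greatest common divisor $g$. Then $H$ has an exact coloring if and only if $g$ divides $\binom{n-1}{k-1}$.
\end{Theorem}

When $H$ is a disjoint union of copies of a fixed graph $F$, this is Wilson's theorem \cite{Wi} on decompositions of $K_n$ into copies of $F$. The hypothesis also holds when $H$ is regular, and it holds with $g=1$ when $H$ has at least $Cn$ isolated edges. Adding isolated edges therefore gives the second part of the next corollary.

\begin{Corollary}
Fix $k$, $d$ and $\Delta$, and let $n$ and $m$ be sufficiently large.
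\begin{enumerate}
\item[$(1)$] A $d$-regular graph with $\binom n2$ edges is a detachment of $K_n$ if and only if $d\mid n-1$.
\item[$(2)$] If $k\geq3$, then every linear $k$-graph $H$ with $m$ edges and maximum degree at most $\Delta$ satisfies $h(H)\in\{Q_k(m),Q_k(m)+1\}$.
\end{enumerate}
\end{Corollary}

Our starting point is an idea of Ming, Feng and Zhang \cite{MFZ}. To nest a design is to add a point to each block so that no new pair is used twice. They find all these points at once, as an $A$-perfect matching in a hypergraph whose edges consist of a block and the pairs created by one choice of point. In our setting, an uncolored vertex with colored neighbors is a block waiting for its point. Their matching argument needs a surplus of pairs, whereas Theorem \ref{thm:main} allows a relative surplus of only $O(1/n)$. We therefore lend the matching a reserve of color sets, and afterwards use up what is left of the reserve by means of a family of blocks that has many different nestings. This family is built in Section \ref{sec:nest}, and the bulk of $H$ is colored in Section \ref{sec:almost}. The scheme of reserving, absorbing, boosting and covering follows Delcourt and Postle \cite{DP24}, whose absorber theorem for cliques is one of our tools.

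\section{Nested families of blocks}\label{sec:nest}

From now on $k$ and $\Delta$ are fixed, $n$ is large, and the set of colors is $[n]=\{1,\dots,n\}$. Implicit constants depend only on $k$ and $\Delta$. We identify a hypergraph $G$ with its set of edges and write $d_G(I)$ for the number of edges containing $I$. A family of subsets of $[n]$, with repetitions allowed, is {\em $\theta$-bounded} if for $0\leq j\leq k-1$ every $j$-set lies in at most $\theta n^{k-j}$ members. If all members have at least $k-1$ elements, it is enough to check $j=k-1$.

A multi-hypergraph is {\em bipartite with parts $A$ and $B$} if these sets partition its vertices and each edge has exactly one vertex in $A$. A matching is {\em $A$-perfect} if it covers $A$. We need the theorem of Delcourt and Postle on which \cite{MFZ} is based.

\begin{Theorem}\label{thm:DP}{\rm(\cite{DP22}; see \cite[Theorem 2.1]{MFZ})}
For every $r\geq2$ and $\beta>0$ there is $\alpha>0$ such that the following holds for sufficiently large $D$. Suppose that in a bipartite $r$-uniform multi-hypergraph the vertices of $A$ have degree at least $(1+D^{-\alpha})D$, the vertices of $B$ have degree at most $D$, and any two vertices lie in at most $D^{1-\beta}$ edges. Then there is an $A$-perfect matching.
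\end{Theorem}

We also use Freedman's inequality \cite{Fr}. If a martingale has increments of absolute value at most $b$, and its conditional variances always sum to at most $V$, then the probability that it ever moves by $z$ from its initial value is at most $2\exp(-z^2/(2V+2bz))$. In particular, a sum of successively revealed indicator variables obeys a Chernoff-type upper (lower) tail bound if the sum of their conditional probabilities is bounded above (below).

A {\em block} is a nonempty $(k-1)$-graph $T$ without isolated vertices. For $a\notin V(T)$, the {\em cone} with {\em apex} $a$ is the $k$-graph $aT=\{B\cup\{a\}\mid B\in T\}$. A family of blocks is {\em separated} if any two members share at most $k-1$ vertices, and it is $\theta$-bounded if the family of their vertex sets is. A {\em nesting} of the family assigns an apex to each block so that the cones are edge-disjoint and no edge of a cone lies inside the vertex set of a block. The nesting {\em covers} the union of the cones.

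\subsection{The existence of selectors}

For $q>k$, a {\em clique} is a copy of the complete $k$-graph $K_q^k$. A $k$-graph $W$ is {\em divisible} if $\binom{q-|I|}{k-|I|}$ divides $d_W(I)$ whenever $|I|<k$. The following facts are due to Glock, K\"uhn, Lo and Osthus; see \cite{DP24} for this formulation of the second.

\begin{Theorem}\label{thm:GKLO}{\rm\cite{GKLO}}
\begin{enumerate}
\item[$(1)$] For every nonempty $r$-graph $L$ there are infinitely many $N$ such that $K_N^r$ decomposes into copies of $L$.
\item[$(2)$] Let $q>k$. For every divisible $k$-graph $W$ there is a $k$-graph $Y$, with no edge inside $V(W)$, such that both $Y$ and $Y\cup W$ decompose into cliques.
\end{enumerate}
\end{Theorem}

Fix a block $L$ with $d\leq\Delta$ edges. Choose $q>k$ such that $K_{q-1}^{k-1}$ decomposes into copies of $L$, and put
$$\kappa=\binom qk,\qquad M=\prod_{i=0}^{k-1}\binom{q-i}{k-i}.$$
Then $d\mid\binom{q-1}{k-1}$. There are finitely many possible $L$ up to isomorphism, so $q$ and $M$ are $O(1)$.

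Let $P_1,\dots,P_t$ be $k$-graphs. Call their vertex sets {\em roots}, the vertices in the roots {\em old}, and all other vertices {\em new}. A {\em selector} for $P_1,\dots,P_t$ is a separated family of copies of $L$, together with a {\em private} $k$-graph $Z$, such that
\begin{enumerate}
\item[(S1)] each block and each edge of $Z$ has at most $k-1$ old vertices, all in a single root;
\item[(S2)] for every $i$, the family has a nesting that covers $Z\cup P_i$.
\end{enumerate}
The nesting in (S2) {\em selects} $P_i$.

Selectors can be combined. Suppose that several selectors have their roots in a set $\Omega$, and have pairwise disjoint sets of new vertices outside $\Omega$. By (S1), all their blocks form a separated family, no $k$-subset of $\Omega$ lies inside a block, and a private edge of one selector is neither private in another nor inside a block of another. So whenever we select pairwise edge-disjoint $k$-graphs, one from each selector, we obtain a nesting of the whole family.

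The first construction is a polynomial trade, in the spirit of the clique exchanges in \cite{Ke} and the boosters in \cite{DKP}. Let $\FF$ be a product of finite fields, each of order at least $|V(L)|$, such that $M$ divides $|\FF|$. Choose elements $\xi_y\in\FF$, $y\in V(L)$, whose pairwise differences are units. Let $L^*$ be the $(k-1)$-graph on $V(L)\times\FF$ whose edges are the $(k-1)$-sets that project onto edges of $L$. A polynomial $\zeta$ over $\FF$ of degree at most $k-1$ defines a copy $T_\zeta$ of $L$ through $y\mapsto(y,\zeta(\xi_y))$. Let $\B_c$ consist of the $T_\zeta$ for which the coefficient of degree $k-1$ in $\zeta$ is $c$. By interpolation,
\begin{equation}\label{eq:poly}
\text{the family of all $T_\zeta$ is separated, and each $\B_c$ decomposes $L^*$.}
\end{equation}

\begin{Lemma}\label{lem:cone}
Let $T$ be a copy of $L$, and let $a,a'\notin V(T)$ be distinct. There is a selector for $aT,a'T$ with $O(1)$ vertices and blocks.
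\end{Lemma}

\begin{proof}
Identify $T$ with $T_0$ and let the other vertices of $L^*$ be new. Take the family $(\B_0\setminus\{T_0\})\cup\B_1$ and $Z=a(L^*\setminus T)\cup a'(L^*\setminus T)$. Then (S1) follows from \eqref{eq:poly}. Giving the apex $a$ to the blocks of $\B_1$ and the apex $a'$ to the others covers $Z\cup aT$. Exchanging $a$ and $a'$ covers $Z\cup a'T$.
\end{proof}

\begin{Lemma}\label{lem:two}
Any two cliques have a selector with $O(1)$ vertices and blocks.
\end{Lemma}

\begin{proof}
First consider cliques $Q$ and $Q'$ on disjoint sets $\{a_1,\dots,a_q\}$ and $\{a'_1,\dots,a'_q\}$. For each $i$, decompose the complete $(k-1)$-graph on $\{a'_1,\dots,a'_{i-1},a_{i+1},\dots,a_q\}$ into copies $T$ of $L$, and take a selector for $a_iT,a'_iT$ for each copy. Call a $k$-set of these $2q$ vertices {\em monotone} if each of its primed vertices has a smaller index than each of its unprimed vertices. The cones $a_iT$ partition the monotone sets that have an unprimed vertex, according to the least unprimed index. Likewise, the cones $a'_iT$ partition the monotone sets that have a primed vertex. Thus we can cover either $Q$ or $Q'$, together with the private edges and the monotone sets that meet both cliques.

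Now let $Q_1,Q_2$ be the given cliques, and let $Q',Q''$ be disjoint cliques on new vertices. Apply the construction to $(Q_1,Q')$, $(Q',Q'')$ and $(Q'',Q_2)$. We can cover $Q_1\cup Q'\cup Q''$ or $Q'\cup Q''\cup Q_2$, with the same further edges in both cases. Declare these further edges and $Q'\cup Q''$ private. Then (S1) and (S2) hold.
\end{proof}

\begin{Lemma}\label{lem:many}
Any cliques $Q_1,\dots,Q_t$ with $1\leq t\leq101$ have a selector with $O(1)$ vertices and blocks.
\end{Lemma}

\begin{proof}
Take $L^*$ on new vertices, with all the blocks $T_\zeta$, and further new vertices $a_{i,c}$ for $i\in[t]$ and $c\in\FF$. Put $W_i=\bigcup_c a_{i,c}L^*$. This is a cone over $L$ with every vertex replaced by $|\FF|$ copies. Hence $|\FF|$ divides $d_{W_i}(I)$ whenever $|I|<k$, and $W_i$ is divisible. Apply Theorem \ref{thm:GKLO}(2) to obtain $Y_i$, with its own additional new vertices, and clique decompositions $\D_i$ of $Y_i$ and $\D'_i$ of $Y_i\cup W_i$.

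Let $\mathcal E$ consist of $|W_1|/\kappa-1$ disjoint cliques on further new vertices. For each $i$, the families $\D'_i$ and $\D_i\cup\mathcal E\cup\{Q_i\}$ have the same size. Pair them off, and add a selector from Lemma \ref{lem:two} for each pair.

To select $Q_i$, give the apex $a_{i,c}$ to the blocks of $\B_c$ for every $c$, which covers $W_i$. In the $i$th group of selectors select $\D_i\cup\mathcal E\cup\{Q_i\}$, and in the $j$th group, $j\neq i$, select $\D'_j$. Besides $Q_i$, this covers exactly once every $W_j$, every $Y_j$, the cliques of $\mathcal E$, and the private edges of the added selectors. Let $Z$ be the union of these; it does not depend on $i$. No covered edge lies inside $V(L^*)$, and $T_\zeta$ shares at most $k-1$ vertices with any other block. So the family is separated and we have a nesting. The only added selectors that involve old vertices are those in which some $Q_i$ is paired with a clique on new vertices, so (S1) holds.
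\end{proof}

\subsection{The existence of absorbing families}

A {\em gadget} has $O(1)$ new vertices and a nonempty list of $O(1)$ roots, which are subsets of $[n]$ of size $O(1)$. A {\em placement} maps the new vertices injectively to colors outside the roots. It {\em spans} the sets contained in the union of one root with the images of the new vertices. It {\em claims} the spanned $k$-sets that contain the image of a new vertex. By (S1), a placed selector spans its blocks, and claims its private edges and all $k$-sets inside its blocks.

\begin{Lemma}\label{lem:place}
Let $n^{-1/2}\leq\theta=o(1)$, let $J$ be an $o(1)$-bounded $k$-graph, and consider gadgets whose roots together form a $\theta$-bounded family. Place them in turn, each uniformly at random among the placements that claim no edge of $J$ and no previously claimed set. With probability $1-o(1)$, all gadgets are placed and each $(k-1)$-set is spanned by $O(\theta n)$ of them.
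\end{Lemma}

\begin{proof}
Stop if some $(k-1)$-set is spanned by more than $C_1\theta n$ gadgets, where $C_1$ is a large constant. Until then the forbidden $k$-sets form an $o(1)$-bounded family, so a proportion $1-o(1)$ of the placements of the next gadget is available. This gadget therefore spans a given $(k-1)$-set $B$ with conditional probability $O(\sum_U n^{-|B\setminus U|})$, where $U$ runs over its roots. The sum over all gadgets is
$$O\Big(\sum_{I\subseteq B}\theta n^{k-|I|}\,n^{|I|-k+1}\Big)=O(\theta n),$$
with a constant independent of $C_1$. Freedman's inequality and a union bound over $B$ finish the proof.
\end{proof}

We combine selectors with the refined absorbers of Delcourt and Postle and the templates of Montgomery.

\begin{Theorem}\label{thm:omni}{\rm\cite[Refined Omni-Absorber Theorem]{DP24}}
For $q>k$ there are $C_2,\eta>0$ with the following property. Let $X\subseteq G$ be $k$-graphs on $[n]$ such that every $(k-1)$-set lies in at least $(1-\eta)n$ edges of $G$ and in at most $D$ edges of $X$, where $n^{1-1/k}\log n\leq D\leq n/C_2$. Then there are $A\subseteq G\setminus X$ and a family $\Q$ of cliques in $A\cup X$ such that every $(k-1)$-set lies in at most $C_2D$ edges of $A$, every edge lies in at most $C_2$ members of $\Q$, and $A\cup Y$ decomposes into members of $\Q$ for every divisible $Y\subseteq X$.
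\end{Theorem}

\begin{Lemma}\label{lem:template}{\rm\cite{Mo}}
For every sufficiently large $N$ there is a bipartite graph of maximum degree at most $100$ with parts $U_0$ and $U_1\cup U_2$, where $|U_0|=3N$ and $U_1,U_2$ are disjoint sets of size $2N$, such that for every $N$-subset $U$ of $U_2$ there is a perfect matching between $U_0$ and $U_1\cup U$.
\end{Lemma}

\begin{Lemma}\label{lem:absorb}
Let $n^{-1/(2k)}\leq\theta=o(1)$, let $X$ and $J$ be edge-disjoint $\theta$-bounded $k$-graphs on $[n]$, and let $x$ be a multiple of $\kappa$ with $0\leq x\leq|X|$. There are a $k$-graph $A^*$ and a separated family $\A$ of copies of $L$ on $[n]$, both $O(\theta)$-bounded, such that
\begin{enumerate}
\item[$(1)$] $A^*$ is edge-disjoint from $X\cup J$, and no edge of $A^*\cup X\cup J$ lies inside a block of $\A$;
\item[$(2)$] $d|\A|=|A^*|+x$, and $d_{A^*}(a)\equiv\sum_{T\in\A}d_T(a)\pmod d$ for every $a\in[n]$;
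\item[$(3)$] for every divisible $Y\subseteq X$ with $|Y|\geq x$, some nesting of $\A$ covers a subgraph of $A^*\cup Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Theorem \ref{thm:omni} in the complement of $J$. Then $A$ and the vertex sets of the cliques of $\Q$ are $O(\theta)$-bounded. Taking $Y=\emptyset$ shows that $A$ decomposes into cliques, so $\tau=(|A|+x)/\kappa$ is an integer. Take the graph of Lemma \ref{lem:template} for some $N=O(\theta n^k)$ with $N\geq\max\{|\Q|,\tau\}$. Lemma \ref{lem:place}, with empty roots, gives an $O(\theta)$-bounded family of $3N$ edge-disjoint cliques outside $A\cup X\cup J$. Call them {\em slots} and identify them with $U_0$.

Choose $N+\tau$ vertices of $U_2$, and assign the members of $\Q$ to distinct chosen vertices. For each of these $N+\tau$ vertices and each vertex of $U_1$, take a selector from Lemma \ref{lem:many} for the adjacent slots together with the assigned clique, if there is one. The roots form an $O(\theta)$-bounded family. Place these $3N+\tau$ selectors by Lemma \ref{lem:place}, avoiding $A\cup X\cup J$ and the slots. Let $\A$ consist of their blocks, and let $A^*$ be the union of $A$, the slots and the private $k$-graphs. Then $\A$ is separated, $\A$ and $A^*$ are $O(\theta)$-bounded, and (1) holds.

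Let every selector select any one of its cliques. Counted with multiplicity, the edges of the cones then form the private $k$-graphs and $3N+\tau$ cliques. On the other hand, $A^*$ consists of the private $k$-graphs and $3N+|A|/\kappa$ cliques. This gives the equation in (2). It also gives the congruence, since an apex has degree $d$ in its cone and the vertex degrees of a clique are multiples of $d$.

For (3), decompose $A\cup Y$ into members of $\Q$. At least $\tau$ cliques occur. Let exactly $\tau$ of them be selected by the selectors to which they were assigned. The other selectors correspond to $U_1$ and an $N$-subset of $U_2$, so they can select distinct slots.
\end{proof}

\section{Almost exact colorings}\label{sec:almost}

Two vertices of $H$ are {\em neighbors} if they lie in a common edge, and distances refer to this relation. The {\em link} of a vertex $s$ is the block $\{e\setminus\{s\}\mid s\in e\in H\}$ on the set $N(s)$ of its neighbors. Suppose that some vertices at pairwise distance at least $4$ are designated as {\em sites}. A vertex is {\em free} if it is neither a site nor a neighbor of one, and an edge is {\em free} if it contains a free vertex. Any other edge contains a site or lies inside a single $N(s)$. Edges of the last kind are called {\em inner}.

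\begin{Lemma}\label{lem:almost}
There are constants $R\geq4$ and $0<\gamma<0.01$ such that the following holds with $\delta=n^{-\gamma}$. Let $H$ be a $k$-graph with maximum degree at most $\Delta$ and no isolated vertices, whose sites are at pairwise distance at least $R$. Let $\phi_0$ color each $N(s)$ injectively with colors from $[n]$, and let $G$ be a $k$-graph on $[n]$. Suppose that
\begin{enumerate}
\item[$(1)$] the images of the links of the sites form a separated $o(1)$-bounded family;
\item[$(2)$] the complement of $G$ is $o(1)$-bounded;
\item[$(3)$] there are $(1-\delta')|G|$ free edges, where $\delta\leq\delta'\leq2\delta$.
\end{enumerate}
Let at most $n^k$ test sets be given, each consisting of at most $n$ edges of $G$. Then $\phi_0$ extends to the free vertices so that the color sets of the free edges are distinct edges of $G$, and at most $6\delta n$ edges of each test set are unused.
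\end{Lemma}

The proof has two parts. We first find a random coloring that uses each edge of $G$ exactly $1-\delta'$ times in expectation. We then imitate it without using any edge twice.

\subsection{A random coloring with prescribed expectations}

Partition $V(H)$ into $\ell$ classes, where $\ell$ depends only on $k$ and $\Delta$, so that vertices in one class have distance at least $3$. Put $R=20(\ell+k)$. Take a maximal family $\Sigma$ of {\em special} edges at distance at least $R$ from one another and from the sites. There are $o(n^k)$ sites, so $|\Sigma|=\Omega(n^k)$. Order the free vertices, starting with the vertices of the special edges and continuing class by class. Let $E_v$ be the set of free edges whose last free vertex is $v$.

The {\em parents} of a free vertex are the precolored vertices and the earlier free vertices within distance $2$ of it. For $e\in E_v$, let $V_e$ be the smallest set that contains $v$ and the parents of all its free members. Then $e\subseteq V_e$, and $V_e$ lies within distance $2(\ell+k)$ of $v$. Hence $|V_e|=O(1)$, each vertex lies in $O(1)$ sets $V_e$, and $V_e$ meets at most one set among the special edges and the sets $N(s)$.

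Let $\mu$ be a nonnegative symmetric function on $[n]^k$ with mean $1$, supported on the orderings of edges of $G$. Define a random extension $\psi$ of $\phi_0$ as follows. Each special edge independently receives the tuple $\mathbf a$ with probability $\mu(\mathbf a)/n^k$. Then each other free vertex $v$ in turn receives a uniformly random color among those which differ from the colors of its parents and give every edge of $E_v$ a color set in $G$. By (2), only $o(n)$ colors are excluded. Note that colored vertices within distance $2$ of each other have different colors.

Reveal the special edges one vertex at a time as well. Then every free vertex $v$ receives $a$ with a conditional probability $\pi_v(a\mid\chi)$ that depends only on the coloring $\chi$ of its parents. The next lemma plays the role of the Boost Lemma of \cite{GKLO}.

\begin{Lemma}\label{lem:boost}
The function $\mu$ can be chosen so that $\pi_v(a\mid\chi)\leq2/n$ always, and for every $f\in G$ the expected number of free edges $e$ with $\psi(e)=f$ is $1-\delta'$.
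\end{Lemma}

\begin{proof}
We use the supremum norm for functions on $[n]^k$ and the corresponding operator norm. Let $P$ be multiplication by the indicator of the orderings of edges of $G$. We identify symmetric functions fixed by $P$ with functions on $G$. Call a free edge $e$ {\em near} if $V_e$ meets a special edge, which we denote by $e^*$. The expectation in the lemma is $\Lambda(f)+\Phi\mu(f)$. Here $\Lambda$ is the contribution of the edges that are not near, which does not depend on $\mu$, and
$$\Phi\mu(f)=\sum_{e\text{ near}}\ \sum_{\mathbf a}n^{-k}\mu(\mathbf a)\Pr(\psi(e)=f\mid e^*\text{ receives }\mathbf a),$$
with $\mathbf a$ running over the orderings of edges of $G$. This formula defines a linear operator on all real functions on $G$.

Let $\mathsf E_i$ average over the $i$th coordinate. Let $\Gamma_j$ be the mean of $\prod_{i\notin I}\mathsf E_i$ over all $j$-subsets $I$ of $[k]$, so that $\Gamma_k$ is the identity. Fix a near edge $e$ and a bijection from $e$ to $f$, and color the rest of $V_e\cup e^*$ uniformly and independently. Every edge other than $e$ has a vertex outside $e$. So by (2), this coloring obeys the rules defining $\psi$ with probability $1-o(1)$. For a coloring that obeys them, each nonspecial vertex has conditional probability $(1+o(1))/n$ of getting its color under $\psi$. Hence $e$ contributes
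\begin{equation}\label{eq:near}
k!\,n^{-k}\big(\Gamma_{|e\cap e^*|}\mu(f)+o(\|\mu\|)\big)
\end{equation}
to $\Phi\mu(f)$. Summing over $e$ gives
$$\Phi=\frac{k!|\Sigma|}{n^k}\big(P(1+\Gamma)P+o(1)\big),\qquad\text{where }\Gamma=\sum_{j<k}c_j\Gamma_j\text{ and }0\leq c_j=O(1).$$

The $2^k$ projections $\prod_{i\in I}(1-\mathsf E_i)\prod_{i\notin I}\mathsf E_i$ sum to the identity, and each has norm at most $2^k$. On the image of each, $1+\Gamma$ acts as a scalar that is at least $1$ and depends only on $|I|$. So $1+\Gamma$ has an inverse of norm at most $4^k$, which preserves symmetry. By (2) we have $\|P\Gamma(1-P)\|=o(1)$, and therefore
$$P(1+\Gamma)P(1+\Gamma)^{-1}P=P-P\Gamma(1-P)(1+\Gamma)^{-1}P=P+o(1).$$
A Neumann series now shows that $\Phi$ has a right inverse of norm $O(1)$.

Next we check that $\Lambda+\Phi1=1+o(1)$ on $G$. By the argument for \eqref{eq:near}, each free edge $e$ with no precolored vertex in $V_e$ contributes $(1+o(1))k!n^{-k}$, and there are $(1+o(1))n^k/k!$ such edges. Among the other free edges, $o(n^{k-|I|})$ have a given set $I\subsetneq f$ as the color set of their precolored vertices, by (1). Each of these contributes $O(n^{|I|-k})$, for a total of $o(1)$.

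Consequently the equation $\Lambda+\Phi\mu=1-\delta'$ has a solution with $\mu=1+o(1)$ on $G$. Sum this equation over $G$. On the left, each near edge contributes the mean of $\mu$ and each other free edge contributes $1$. By (3), the mean of $\mu$ is $1$, as required. Finally, $\mu=1+o(1)$ and (2) show that the vertices of special edges also have conditional probabilities at most $(1+o(1))/n$.
\end{proof}

\subsection{Removing the repetitions}

We use a random greedy process in which the surviving color sets are reweighted. Reweighting of this kind is familiar from Johansson's coloring method; see \cite{MR}.

\begin{proof}[{\bf Proof of Theorem-level Lemma \ref{lem:almost}}]
Let $v_1,v_2,\dots$ be the free vertices in their order. We build a coloring $\phi$, starting from $\phi_0$, and keep weights $w_t(f)$ for $f\in G$, starting from $w_0(f)=1$. In step $t$, with $v=v_t$, put
$$y_t(a)=\pi_v(a\mid\phi)\prod_{e\in E_v}w_{t-1}\big(\phi(e\setminus\{v\})\cup\{a\}\big),\qquad\nu_t=\sum_a y_t(a),$$
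where $y_t(a)=0$ if $\pi_v(a\mid\phi)=0$. Give $v$ the color $a$ with probability $y_t(a)/\nu_t$. The color sets of the edges of $E_v$, which are distinct, are now {\em taken}. Let $\lambda_t(f)$ be the conditional probability that $f$ is taken in this step, and $\lambda_t(f,f')$ the conditional probability that both $f$ and $f'$ are. Put $w_t(f)=0$ if $f$ is taken, and $w_t(f)=w_{t-1}(f)/(1-\lambda_t(f))$ otherwise. No set is ever taken twice.

A free edge $e$ {\em sees} a set $I$ if every color of $I$ is already present on $V_e$. It is {\em spoiled} if two vertices of $V_e$ already have the same color. Put $\varepsilon=n^{-0.1}$. We perform step $t$ only if
\begin{enumerate}
\item[(a)] each set $I$ with $|I|\leq k$ is seen by at most $n^{k-|I|+0.01}$ free edges, and each $(k-1)$-set is seen by at most $n^{0.01}$ spoiled edges;
\item[(b)] $|\nu_t-1|\leq\varepsilon$;
\item[(c)] $w_{t-1}(f)\leq2/\delta$ for all $f\in G$.
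\end{enumerate}
Otherwise the process halts and all variables keep their values. We show that with probability $1-o(1)$ these conditions hold in every state reached, so that the process does not halt. Below, $K$ denotes a quantity $n^{O(\gamma)}$ that may change from one occurrence to the next. We choose $\gamma$ so small that every occurrence is at most $n^{0.001}$. In a performed step, each color has conditional probability at most $K/n$, and hence $\lambda_t(f)\leq K/n$.

\medskip\noindent{\em Condition} (a). Any $u$ given free vertices receive given colors with probability at most $(K/n)^u$. Fix $I_0\subseteq I$, and consider the edges $e$ for which $I_0$ is the set of colors of $I$ present on the precolored part of $V_e$. By (1) there are $O(n^{k-|I_0|})$ of them; separation is used when $|I_0|=k$. Split them into $O(1)$ groups in each of which the sets $V_e$ are disjoint.

For such an edge to see $I$, some $|I\setminus I_0|$ free vertices of $V_e$ must receive the colors of $I\setminus I_0$. If it is also spoiled, then one further free vertex must receive one of $O(1)$ given colors, or two further free vertices must receive the same color. So $u$ given edges of a group all come to see $I$ with probability at most $(Kn^{-|I\setminus I_0|})^u$, and they all see $I$ and are spoiled with probability at most $(Kn^{-|I\setminus I_0|-1})^u$. Take a union bound over the $u$-subsets of the group, with $u=\lceil n^{k-|I|+0.005}\rceil$ in the first case, and with $|I|=k-1$ and $u=\lceil n^{0.005}\rceil$ in the second. This shows that (a) fails with probability $\exp(-n^{\Omega(1)})$. The same calculation for $\psi$, with $u=1$ and $I=f$, shows that
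\begin{equation}\label{eq:spoiled}
\text{under $\psi$, the expected number of spoiled edges with color set $f$ is $O(1/n)$.}
\end{equation}

\medskip\noindent{\em Martingales.} For distinct $f,f'\in G$, summing over the performed steps, we have
\begin{equation}\label{eq:hazard}
\sum_t\lambda_t(f)\leq\log n,\qquad\sum_t\lambda_t(f)^2\leq n^{-0.9},\qquad\sum_t\lambda_t(f,f')\leq n^{-0.9}.
\end{equation}
The first bound follows from (c), because $w_t(f)\geq\exp(\sum_{i\leq t}\lambda_i(f))$ until $f$ is taken. It implies the second. If $\lambda_t(f,f')>0$, then an edge of $E_{v_t}$ already sees a $k$-subset of $f\cup f'$. By (a) there are $O(n^{0.01})$ such steps, which gives the third.

By a {\em term} we mean a nonnegative random sequence which in each step either drops to zero or is multiplied by a factor known before the step. Its {\em compensation} has the same initial value and drops at the same time, but is otherwise divided by the conditional probability of not dropping. This probability will always be positive, so the compensation is a martingale. For example, $\prod_{f\in F}w_t(f)$ is a term for every set $F\subseteq G$ of bounded size. By inclusion--exclusion, step $t$ multiplies its ratio to its compensation by
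\begin{equation}\label{eq:ratio}
\frac{\Pr(\text{no member of $F$ is taken in step }t)}{\prod_{f\in F}(1-\lambda_t(f))}
=1+O\Big(\sum_{f\in F}\lambda_t(f)^2+\sum_{f\neq f'\in F}\lambda_t(f,f')\Big).
\end{equation}
By \eqref{eq:hazard}, the product of these factors over any interval of steps is $1+O(n^{-0.9})$.

For a sum of compensations, the {\em loss} in a step is the total previous value of those that drop. The conditional mean of the absolute increment is at most twice that of the loss. Also, the summands that survive with probability at least $1/2$ change in total by at most twice their largest possible loss. Freedman's inequality, with $V=O(n^{-0.8})$, gives the following.
\begin{enumerate}
\item[$(*)$] If the increments are $O(n^{-0.9})$ and the conditional mean losses always sum to at most $n^{0.1}$, then with probability $1-\exp(-n^{\Omega(1)})$ the sum stays within $n^{-0.2}$ of its initial value.
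\end{enumerate}
We apply $(*)$ only $n^{O(1)}$ times, so we may assume that its conclusion always holds.

\medskip\noindent{\em Condition} (b). Consider a sum $\sum_i c_i\prod_{f\in F_i}w_t(f)$ of at most $n$ terms, where $0\leq c_i\leq2/n$, $|F_i|\leq\Delta$, and each $f$ lies in at most $k$ of the sets $F_i$. For the compensations, each loss is at most $K/n$, and by \eqref{eq:hazard} the mean losses sum to at most $K\log n$. By \eqref{eq:ratio} and $(*)$, the sum stays within $O(n^{-0.2})$ of $\sum_i c_i$. Once $v$ and a possible coloring of its parents are fixed, the expression defining $\nu_t$ has this form, with $\sum_i c_i=1$. Applying this to all $v$ and all such colorings proves (b). For each test set $\mathcal T$, taking $c_i=1/n$ also gives
\begin{equation}\label{eq:test}
\sum_{f\in\mathcal T}w_t(f)\leq2n.
\end{equation}

\medskip\noindent{\em Condition} (c). Fix $f\in G$. A {\em plan} at a free edge $e$ is an injective coloring $\chi$ of $V_e$ which has positive probability under $\psi$ and satisfies $\chi(e)=f$. Let $U$ be the set of vertices of $V_e$ that are uncolored after step $t$. While $U\neq\emptyset$, the {\em value} of the plan is
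$$\prod_{u\in U}\Big(\pi_u(\chi(u)\mid\chi)\prod_{e'\in E_u\setminus\{e\}}w_t(\chi(e'))\Big)$$
if $\phi$ agrees with $\chi$ on $V_e\setminus U$, and is zero otherwise. The last vertex of $V_e$ to be colored is the last vertex of $e$. The value just before it is colored is {\em final}, and is kept from then on. By Lemma \ref{lem:boost} and \eqref{eq:spoiled}, the initial values of all plans sum to $1-\delta'+O(1/n)$.

Since $\chi$ is injective, the sets $\chi(e')$ above are distinct and differ from $f$. Consider a plan with a nonzero value that is not final. If $v_t\notin V_e$, then \eqref{eq:ratio} applies to it. If $v_t\in V_e$, the plan survives precisely when $v_t$ receives $a=\chi(v_t)$. This has probability $y_t(a)/\nu_t$, and it multiplies the value by $(1+O(K/n))/y_t(a)$. There are $O(1)$ steps of the second kind. So each value is a term, and it equals $1+O(\varepsilon)$ times its compensation.

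We verify the hypotheses of $(*)$. Let $Z\supseteq f$ be a set of at most $k+1$ colors, suppose that $U\neq\emptyset$, and let $I$ be the largest subset of $Z$ seen by $e$. Each plan at $e$ has value at most $Kn^{-|U|}$, and $O(n^{|U|-|Z\setminus I|})$ plans at $e$ agree with $\phi$ and use all colors of $Z$. Their total value is therefore at most
\begin{equation}\label{eq:plans}
Kn^{|I|-|Z|}.
\end{equation}
If $I\supseteq f$ there are no such plans, because the last vertex of $e$ would repeat a color.

Taking $Z=f$, the plans at any one edge have total value at most $K/n$. Hence in step $t$ the $O(1)$ edges with $v_t\in V_e$ contribute at most $K/n$ to the increment. Any other plan drops only if one of its sets $\chi(e')\neq f$ is taken. For each of the at most $\Delta$ taken sets $f'\neq f$, let $Z$ consist of $f$ and one color of $f'\setminus f$. By (a) and \eqref{eq:plans}, the resulting loss is at most
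$$\sum_{I\subsetneq Z}n^{k-|I|+0.01}\,Kn^{|I|-k-1}\leq n^{-0.9}.$$
Thus the increments are $O(n^{-0.9})$.

To bound the mean losses, divide the steps, separately for each $e$, into $O(1)$ periods according to the set $U$ before the step. Within a period each plan has value at most $Kn^{-|U|}$, and by \eqref{eq:hazard} its conditional probabilities of dropping sum to $O(\log n)$. By the count used for \eqref{eq:plans} with $Z=f$, the period contributes at most $Kn^{|I|-k}\log n$. By (a), the total over all edges and periods is at most $Kn^{0.01}\log n\leq n^{0.1}$. So $(*)$ applies, and
\begin{equation}\label{eq:total}
\text{at all times the values of the plans sum to }1-\delta'+O(\varepsilon).
\end{equation}

Suppose that $f$ is still not taken after step $t$, and let $v=v_t$. Then
$$\frac1{w_{t-1}(f)}-\frac1{w_t(f)}=\frac{\lambda_t(f)}{w_{t-1}(f)}
=\frac1{\nu_t}\sum_{(e,a)}\pi_v(a\mid\phi)\prod_{e'\in E_v\setminus\{e\}}w_{t-1}\big(\phi(e'\setminus\{v\})\cup\{a\}\big),$$
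where the sum is over $e\in E_v$ and colors $a$ with $\phi(e\setminus\{v\})\cup\{a\}=f$. The nonzero summands are the nonzero final values of the plans at edges of $E_v$, together with those for which giving $v$ the color $a$ yields a noninjective coloring of $V_e$. In the latter case, $e$ sees $f$ before the step, or $e$ is spoiled and sees a $(k-1)$-subset of $f$. By (a), the whole process has $O(n^{0.01})$ such summands, each at most $K/n$.

Adding the identities up to step $t$ shows that $1-1/w_t(f)$ equals, up to $O(\varepsilon)$, the total value of the plans at edges that are completely colored after step $t$. By \eqref{eq:total}, $1/w_t(f)\geq\delta'-O(\varepsilon)\geq\delta/2$. This proves (c).

\medskip
Hence the process colors all free vertices. At the end all free edges are completely colored, so every unused $f$ satisfies $1/w_t(f)=\delta'+O(\varepsilon)\leq3\delta$. By \eqref{eq:test}, a test set contains at most $6\delta n$ unused edges.
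\end{proof}

\section{A solution to the conjecture on harmonious colorings}\label{sec:main}

We need a zero-sum argument of the kind used by Alon, Friedland and Kalai \cite{AFK}. A theorem of van Emde Boas and Kruyswijk (see \cite[Theorem 1.1]{AGP}) states that in a finite abelian group of order $N$ and exponent $M$, every sequence with more than $M(1+\log(N/M))$ terms has a nonempty subsequence with sum zero.

\begin{Lemma}\label{lem:zerosum}
Every $k$-graph $Y$ on $[n]$ has a divisible subgraph with at least $|Y|-O(n^{k-1})$ edges.
\end{Lemma}

\begin{proof}
Associate with each edge the indicator vector, modulo $M$, of its subsets of size less than $k$. These vectors lie in a group of exponent $M$ and order $M^{O(n^{k-1})}$. A maximal subgraph whose vectors sum to zero is divisible. The remaining edges contain no nonempty set with sum zero, so there are $O(n^{k-1})$ of them.
\end{proof}

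\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $C$ be an integer exceeding the constant of Lemma \ref{lem:zerosum} for every possible $L$. After deleting isolated vertices and adding isolated edges, we may assume that $|H|=\binom nk-\sigma$ with $\sigma=Cn^{k-1}$. Let $L$ be the most frequent link in $H$, up to isomorphism, and define $d,q,\kappa,M$ as in Section \ref{sec:nest}. We can greedily find $\Omega(n^k)$ vertices with link $L$ at pairwise distance at least $R$. With $\gamma$ and $\delta$ from Lemma \ref{lem:almost}, put
$$p=n^{-\gamma/(4k\Delta)},\qquad\rho=p^{\Delta+1}.$$
Then $\rho=o(p^d)$ and $\delta=o(\rho p^d)$.

\medskip\noindent{\em Step 1: the reserve and the covering blocks.} Independently put each $k$-subset of $[n]$ into $X_1$, into $X_2$, or into neither, with probabilities $p$, $p$ and $1-2p$. For each $(k-1)$-set $B$, form a gadget with root $B$ from a copy of $L$ in which $B$ is an edge and the other vertices are new. Call a placement $T$ of this gadget {\em good} for a color $a\notin B$ if $a\notin V(T)$, all edges of $aT$ other than $B\cup\{a\}$ lie in $X_1$, and no edge of $X_1\cup X_2$ lies inside $V(T)$. With probability $1-o(1)$,
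\begin{enumerate}
\item[(i)] $X_1\cup X_2$ is $3p$-bounded and has at least $p\binom nk$ edges;
\item[(ii)] for every copy $T$ of $L$ on $[n]$, at least $p^dn/2$ colors $a$ satisfy $aT\subseteq X_2$;
\item[(iii)] for all $B$ and $a\notin B$, a proportion at least $p^{d-1}/2$ of the placements is good for $a$.
\end{enumerate}
Here (i) and (ii) follow from Chernoff's bound. Statement (iii) is trivial if $d=1$. Otherwise the proportion has mean $(1-o(1))p^{d-1}$. Each $k$-set can affect it by $O(1/n)$, and these effects sum to $O(1)$, so the bounded differences inequality \cite{Mc} applies. Fix such $X_1$ and $X_2$.

For each $B$, place $\lceil\rho n\rceil$ copies of its gadget by Lemma \ref{lem:place}, avoiding $X_1\cup X_2$. This gives a separated $O(\rho)$-bounded family $\CC$ of $\Theta(\rho n^k)$ blocks. At each turn, the earlier claims exclude a proportion $O(\rho)$ of the placements. So by (iii), a block rooted at $B$ is good for a given $a\notin B$ with conditional probability at least $p^{d-1}/3$. By Freedman's inequality we may assume that
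\begin{enumerate}
\item[(iv)] every $k$-set $f$ lies in at least $\rho p^dn$ cones $aT$ with $T\in\CC$ and $aT\setminus\{f\}\subseteq X_1$.
\end{enumerate}
We also have
\begin{enumerate}
\item[(v)] a $k$-set lies in $O(\rho n)$ cones over blocks of $\CC$, and two distinct $k$-sets lie together in at most $k$ of them.
\end{enumerate}
For the second part, the apex belongs to both sets, and the rest of their union has at least $k$ elements and so determines the block.

\medskip\noindent{\em Step 2: the absorbing blocks.} Put $X_3=Z=\emptyset$. These two symbols are carried along because they will be nonempty in Section \ref{sec:exact}. Let $X=X_1\cup X_2\cup X_3$, and let $J$ consist of $Z$ and all $k$-sets inside the blocks placed so far. Choose a multiple $x$ of $\kappa$ such that
\begin{equation}\label{eq:x}
u:=\sigma+x+d|\CC|+\tfrac12|X_3|-|X|=\tfrac32\delta\tbinom nk+O(1).
\end{equation}
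We have $|X|=\Theta(pn^k)$ and $|\CC|=\Theta(\rho n^k)$, while $\sigma$ and $|X_3|$ are $O(n^{k-1})$. Hence $0\leq x\leq|X|$. Apply Lemma \ref{lem:absorb} with $\theta=O(p)$ to obtain $\A$ and $A^*$.

All the blocks together form a separated $O(p)$-bounded family, with $o(n^k)$ members. For each block choose a site with an isomorphic link, keeping the sites at pairwise distance at least $R$. Color the neighbors of each site so that its link is mapped onto its block. The inner edges now have distinct color sets, none of them in $X\cup Z\cup A^*$.

\medskip\noindent{\em Step 3: the free vertices.} Let $G$ consist of the $k$-sets outside $X\cup Z\cup A^*$ that are not color sets of inner edges. Its complement is $O(p)$-bounded. The number of edges of $H$ containing a site is $d|\A|+d|\CC|+|Z|+\frac12|X_3|$. Since $d|\A|=|A^*|+x$, the number of free edges is $|G|-u$. By \eqref{eq:x}, we can apply Lemma \ref{lem:almost}. We use the following test sets:
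\begin{itemize}
\item for each $(k-1)$-set $B$, the edges of $G$ containing $B$;
\item for each $f'\in X_1$, the edges of $G$ that lie with $f'$ in a cone over a block of $\CC$.
\end{itemize}
By (v), each has size at most $n$. Color the free vertices, and let $G_0$ be the set of the $u$ unused edges of $G$.

\medskip\noindent{\em Step 4: two $A$-perfect matchings.} Form a bipartite $(d+1)$-uniform multi-hypergraph with parts $G_0$ and $\CC\cup X_1$. It has an edge $\{T\}\cup aT$ whenever $T\in\CC$ and the cone $aT$ has one edge in $G_0$ and all others in $X_1$. By (iv), the vertices of $G_0$ have degree at least $\rho p^dn$. The first test sets show that the vertices of $\CC$ have degree at most $6d\delta n$. The second test sets and (v) show that the vertices of $X_1$ have degree at most $6k\delta n$. Any two vertices lie in at most $k$ edges. Theorem \ref{thm:DP}, with $D=\rho p^dn/2$ and $\beta=1/2$, gives a $G_0$-perfect matching. Color the site of each matched block with the apex of its cone. Now every edge of $G$ is used exactly once.

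Let $\CC'$ be the set of unmatched blocks of $\CC$. As in \cite{MFZ}, form the bipartite hypergraph with parts $\CC'$ and $X_2$ and edges $\{T\}\cup aT$, where $aT\subseteq X_2$. By (ii) and (v), the degrees are at least $p^dn/2$ in $\CC'$ and $O(\rho n)$ in $X_2$, and any two vertices lie in at most $k$ edges. Theorem \ref{thm:DP}, with $D=p^dn/4$, gives a $\CC'$-perfect matching. Color the corresponding sites with their apexes.

\medskip\noindent{\em Step 5: absorption.} Only the sites of $\A$ remain uncolored, and the completely colored edges have distinct color sets. Let $Y$ be the unused part of $X$, so that the unused $k$-sets are exactly those of $A^*\cup Y$. Step 4 used $d|\CC|-u$ edges of $X$. Thus
\begin{equation}\label{eq:Y}
|Y|=|X|-\tfrac12|X_3|-(d|\CC|-u)=x+\sigma.
\end{equation}
By Lemma \ref{lem:zerosum} and the choice of $C$, there is a divisible subgraph of $Y$ with at least $x$ edges. Lemma \ref{lem:absorb}(3) gives a nesting of $\A$ inside $A^*\cup Y$. Coloring the remaining sites with its apexes completes a harmonious coloring of $H$.
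\end{proof}

\section{Exact colorings of linear hypergraphs}\label{sec:exact}

In an exact coloring no edge of $Y$ can be discarded. We make $Y$ divisible by recoloring some sites instead. For this we use the octahedra of Graver and Jurkat \cite{GJ} and a standard fact about null designs, whose proof we include.

Order the $j$-subsets $S$ of $[n]$ by the value of $\sum_{b\in S}2^b$. Call $S=\{b_1<\dots<b_j\}$ {\em standard} if $b_i\geq2i$ for all $i$.

\begin{Lemma}\label{lem:standard}
Let $z$ be a nonzero function from the $j$-subsets of $[n]$ to $\mathbb Z_M$ such that $\sum_{S\supseteq I}z(S)=0$ whenever $|I|<j$. Then the last set $S$ with $z(S)\neq0$ is standard.
\end{Lemma}

\begin{proof}
Suppose that $b_i\leq2i-1$. Put $I=\{b_{i+1},\dots,b_j\}$ and $I'=[b_i]\setminus S$, so that $|I|+|I'|<j$. By inclusion--exclusion, the sum of $z$ over the $j$-sets that contain $I$ and avoid $I'$ is zero. One of these sets is $S$. Any other has an element outside $S$ that exceeds $b_i$, and so comes after $S$. Hence $z(S)=0$, a contradiction.
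\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:exact}}]
In an exact coloring the degrees in each color class sum to $\binom{n-1}{k-1}$, so the condition is necessary.

For sufficiency, follow the proof of Theorem \ref{thm:main} with $\sigma=0$. Since $H$ is linear, the link of a vertex of degree $d'$ consists of $d'$ disjoint $(k-1)$-sets. Note that $g$ divides $d$, and hence divides $\binom{q-1}{k-1}$ and $M$. Let $\D$ be the set of positive degrees taken by at least $Cn$ vertices. Between Steps 1 and 2 we insert gadgets called {\em adjusters}. Each is a separated family of blocks with two nestings, which cover a private $k$-graph together with one of two edge-disjoint {\em options} of equal size.

For each $d'\in\D$ and $2\leq a\leq n$, take $M$ adjusters with roots $\{a\}$ and $\{a-1\}$. Each consists of one block $T$, made of $d'$ disjoint edges on new vertices. Its options are $aT$ and $(a-1)T$, and it has no private edges.

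Next let $S=\{b_1<\dots<b_j\}$ be standard, where $2\leq j\leq k-1$. For $i=1,\dots,j$ in turn, let $b'_i$ be the largest color below $b_i$ outside $S\cup\{b'_1,\dots,b'_{i-1}\}$. It exists, and $b_i-b'_i<2i$. A {\em face} is a $j$-set containing one element of each pair $\{b_i,b'_i\}$. It is even or odd according to its number of primed elements, and $S$ is the last face in our order. Take $M$ adjusters for $S$, each with the faces as roots, a set $W$ of $k-j$ new vertices, and the options
$$\{F\cup W\mid F\text{ an even face}\}\quad\text{and}\quad\{F\cup W\mid F\text{ an odd face}\}.$$
To construct one, consider each set $F_0$ consisting of one element from every pair with $i\geq3$. Take $d-1$ disjoint $(k-1)$-sets on further new vertices. Adding the edge $\{b_2\}\cup F_0\cup W$ to them gives a copy $T$ of $L$, and adding $\{b'_2\}\cup F_0\cup W$ gives a copy $T'$. Take selectors for $b_1T,b'_1T$ and for $b_1T',b'_1T'$ from Lemma \ref{lem:cone}. Selecting $b_1T$ and $b'_1T'$, or else $b'_1T$ and $b_1T'$, covers the sets $F\cup W$ for the faces $F\supseteq F_0$ of one parity or of the other. All other covered edges are the same in both cases, and we declare them private. Combining these selectors over all $F_0$ gives the adjuster.

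In every adjuster, each block, private edge and option edge has at most $k-1$ old vertices, all in one root. There are $O(n^{k-1})$ adjusters. A face determines $S$ up to $O(1)$ choices, so the roots form an $O(1/n)$-bounded family. Place the adjusters by Lemma \ref{lem:place} with $\theta=n^{-1/2}$, avoiding $X_1\cup X_2$ and the $k$-sets inside blocks of $\CC$. Let $X_3$ be the union of all options and $Z$ the union of the private $k$-graphs.

Now carry out Step 2. The adjusters of the first kind need fewer than $Mn$ sites of each degree in $\D$. If $C$ is large enough, these can be chosen greedily before all other sites. Color the sites of each adjuster so as to cover its first option. This uses $Z$ and half of $X_3$, as allowed for in the counts of Section \ref{sec:main}. Steps 3 and 4 are unchanged, and \eqref{eq:Y} gives $|Y|=x$.

The degrees in $H$ of the vertices now colored $a$ sum to a multiple of $g$. This sum equals
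$$\binom{n-1}{k-1}-d_Y(a)-d_{A^*}(a)+\sum_{T\in\A}d_T(a).$$
By the hypothesis and Lemma \ref{lem:absorb}(2), $g$ divides $d_Y(a)$. Fix a clique $Q$ on $[n]$, and for $|I|<k$ put
$$z(I)=d_Y(I)-(x/\kappa)\,d_Q(I)\pmod M.$$
Then $z(\emptyset)=0$ and each $z(\{a\})$ is a multiple of $g$. Double counting gives
\begin{equation}\label{eq:shadow}
\sum_{S\supseteq I,\ |S|=j}z(S)=\binom{k-|I|}{j-|I|}z(I)\qquad(|I|\leq j<k).
\end{equation}
Switching an adjuster to its second option keeps the color sets distinct. It changes $Y$ by adding the first option and removing the second, so $|Y|$ is preserved. We use switches to make $z$ vanish.

A switch of the first kind adds $d'$ to $z(\{a\})$, subtracts $d'$ from $z(\{a-1\})$, and changes $z$ on no other singleton. Since $\gcd\D=g$, we can make $z(\{a\})=0$ for $a=n,n-1,\dots,2$ in turn. Then $z(\{1\})=0$ by \eqref{eq:shadow}.

Suppose that $z$ vanishes on all sets of size less than $j$, where $2\leq j\leq k-1$, but not on all $j$-sets. By \eqref{eq:shadow} and Lemma \ref{lem:standard}, the last $j$-set $S$ with $z(S)\neq0$ is standard. A set has the same degree in the two options of an adjuster for $S$ unless it meets every pair $\{b_i,b'_i\}$. So a switch changes $z$ by $1$ on the even faces, by $-1$ on the odd faces, and not at all on other sets of size at most $j$. Switching a suitable number of the $M$ adjusters for $S$ makes $z(S)=0$ and affects no later $j$-set. Repeating this clears all $j$-sets, and treats each $S$ at most once.

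In the end $z$ vanishes, so $Y$ is divisible, and still $|Y|=x$. Lemma \ref{lem:absorb}(3) completes the coloring.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} determines the harmonious chromatic number of every uniform hypergraph of bounded degree up to an additive constant. The order $n^{k-1}$ of its error term is best possible. Indeed, let $H$ be a disjoint union of copies of $K_{k+1}^k$. Every $(k-1)$-set of colors lies in an even number of used $k$-sets, so if $n-k$ is even, at least $\binom n{k-1}/k$ color sets remain unused. We have made no attempt to optimize $c(k,\Delta)$, and it would be interesting to find its order of growth.

Theorem \ref{thm:exact} needs some hypothesis on rare degrees. A cycle with $\binom n2-1$ edges together with an isolated edge has $g=1$. It has no exact coloring, since in any proper coloring exactly two color classes have odd degree sum.

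Linearity cannot simply be omitted either. For $n\equiv1\pmod{24}$, the disjoint union of $\binom n3/4$ copies of $K_4^3$ satisfies the other hypotheses and the divisibility condition of Theorem \ref{thm:exact}, but the parity argument above rules out an exact coloring. It remains open to characterize the large $k$-graphs of bounded degree that have an exact coloring.

\end{document}
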